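\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[Delta-invariants of asymptotically log del Pezzo surfaces]{On Fujita's formula for the delta-invariants of asymptotically log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{Step #1}}\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

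\begin{document}

\begin{abstract}
Fujita determined the delta-invariants of the asymptotically log del Pezzo surfaces of type $(\operatorname{I.9B.}n)$ with small cone angles, through a long case analysis of plt-type divisors and their volume functions. We give a short proof of his theorem, for every $n$ and on his whole range of angles. It combines a count of vanishing orders on the boundary curve with an elementary criterion for log canonicity, and it needs no Zariski decomposition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

Let $C$ be a smooth prime divisor on a smooth projective variety $X$. Following Cheltsov and Rubinstein \cite{CR15}, one calls $(X,C)$ \emph{asymptotically log Fano} when $(X,(1-\beta)C)$ is a log Fano pair for all small $\beta>0$. In that case $-(K_X+C)$ is semiample, and the contraction $\eta\colon X\to Z$ which it defines is the \emph{anti-log-canonical morphism}. The conjecture of \cite{CR15} on K\"ahler--Einstein edge metrics with small cone angles along $C$ has two parts:
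\begin{enumerate}
\item[(A)] such metrics do not exist if $\eta$ is birational;
\item[(B)] such metrics exist if $\eta$ is not birational.
\end{enumerate}
Part (A) is true \cite{CR18, Fuj16}, and so is part (B) when $Z$ is a point \cite{JMR}. For surfaces, the classification and the existence results of \cite{CR15} leave a single series of pairs.

\begin{definition}[{\cite[Theorem 2.1]{CR15}}]\label{type_dfn}
Let $n\geq 1$ and let $C'\in|\sO_{\pr^1\times\pr^1}(1,2)|$ be smooth. Choose $n$ points of $C'$ in distinct fibers of the first projection. Let $\theta\colon X\to\pr^1\times\pr^1$ be their blowup and let $C$ be the strict transform of $C'$. Then $(X,C)$ is called an \emph{asymptotically log del Pezzo surface of type $(\operatorname{I.9B.}n)$}.
\end{definition}

For these pairs, $\eta\colon X\to\pr^1$ is the conic bundle induced by the first projection, and $\eta|_C$ has degree two. Cheltsov, Rubinstein and Zhang \cite{CRZ} proved (B) for $n\geq 7$, while Fujita, Liu, S\"u\ss, Zhang and Zhuang \cite{FLSZZ} found counterexamples with $n=1$ and $n=2$. Both papers estimate the delta-invariant of \cite{FO, BJ}, which exceeds $1$ exactly for uniformly K-stable pairs and is at least $1$ exactly for K-semistable pairs. Fujita settled the remaining cases by computing this invariant. (Smooth boundaries with two components were treated later by Jin \cite{Jin}.)

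\begin{thm}[{Main Theorem, \cite[Theorem 1.3]{Fuj22}}]\label{mainthm}
Let $(X,C)$ be of type $(\operatorname{I.9B.}n)$, let $q_1,q_2\in C$ be the two points where $\eta|_C$ ramifies, and let $\beta$ be a rational number with $0<\beta<1/(7n)$.
\begin{enumerate}
\item
If the fiber of $\eta$ through $q_1$ or the fiber through $q_2$ is singular, then
\[
\delta(X,(1-\beta)C)=\frac{3((4-n)\beta+4)(\beta+1)}{(n^2-9n+20)\beta^2+(30-6n)\beta+12}.
\]
\item
If both of these fibers are smooth, then
\[
\delta(X,(1-\beta)C)=\frac{3((4-n)\beta+4)(2\beta+1)}{(n^2-10n+24)\beta^2+(36-6n)\beta+12}.
\]
\end{enumerate}
\end{thm}

The proof in \cite{Fuj22}, the only one that we know of, reduces the problem to plt-type divisors and describes these by sequences of blowups. It then bounds their volume functions in twenty-one steps, using toric computations and many Zariski decompositions. The aim of this article is to prove Theorem \ref{mainthm} without any of these tools.

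\begin{remark}\label{main_rmk}
The two formulas have a common form. Put $r:=1$ in case (1) and $r:=2$ in case (2), and put
\begin{equation}\label{st_eqn}
w:=(4-n)\beta+3,\qquad
\sigma:=\frac{(w+3)\beta}{3(w+1)},\qquad
\tau:=\frac{w^2+3}{3(w+1)}.
\end{equation}
Since
\[
w^2+3+r(w+3)\beta=(4-n)(4-n+r)\beta^2+6(4-n+r)\beta+12,
\]
Theorem \ref{mainthm} says that
\begin{equation}\label{goal_eqn}
\delta(X,(1-\beta)C)=\frac{1+r\beta}{\tau+r\sigma}.
\end{equation}
\end{remark}

The numbers $\sigma$ and $\tau$ arise as follows. In the limit, a basis type divisor compatible with $C$ has the form $\sigma C+\Omega$, where $(\Omega\cdot C)_p\leq\tau$ for all $p\in C$. This comes from counting sections on $C\simeq\pr^1$ (\S\ref{basis_section}). Inversion of adjunction along $C$ alone would give only the lower bound $1/\tau$ at the points of $C$. However, $C$ is a bisection of $\eta$, so the same count bounds the coefficients of the fiber components in $\Omega$ by roughly $\tau/2$. Moreover, $\Omega$ has small degree on the fibers. The criterion of \S\ref{lc_section} shows that these two facts improve $1/\tau$ to the exact value \eqref{goal_eqn}.

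Several ingredients come from earlier work. Restricting to bases compatible with a fixed divisor, and then applying adjunction, is the idea of Abban and Zhuang \cite{AZ}. Testing the log canonicity of basis type divisors on these surfaces by local intersection numbers is the approach of \cite{CRZ}. Subtracting a multiple of a known log canonical divisor, as we do at the end of \S\ref{lc_section}, is a familiar device in the computation of alpha-invariants; see for example \cite{Che}. The divisor $F_0$ which gives the upper bound appears in \cite[\S 2]{FLSZZ} and in \cite{Fuj22}. Our contribution consists of Theorems \ref{lc_thm} and \ref{basis_thm}, which make this approach sharp.

From now on the ground field is any algebraically closed field of characteristic zero. Our terminology for singularities of pairs is that of \cite{KM}. We write $\coeff_\Gamma G$ for the coefficient of a prime divisor $\Gamma$ in a $\Q$-divisor $G$, and $(G\cdot\Gamma)_p$ for a local intersection number. Numbered references to articles follow their arXiv versions.

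\section{Preliminaries}\label{prelim_section}

\subsection{The delta-invariant of log Fano pairs}\label{delta_section}

Let $(X,\Delta)$ be a $2$-dimensional log Fano pair and put $L:=-(K_X+\Delta)$. For a prime divisor $F$ on a resolution $\pi\colon\tilde X\to X$, let $A_{X,\Delta}(F)$ be its log discrepancy. The delta-invariant is given by
\[
\delta(X,\Delta):=\inf_F\frac{A_{X,\Delta}(F)}{S(F)},\qquad
S(F):=\frac{1}{(L^2)}\int_0^\infty\vol(\pi^*L-tF)\,dt,
\]
the infimum being taken over all prime divisors over $X$.

\begin{definition}[{\cite{FO, AZ}}]
Let $m$ be a positive integer such that $mL$ is Cartier and $N_m:=h^0(X,mL)>0$. A basis $s_1,\dots,s_{N_m}$ of $H^0(X,mL)$ defines the \emph{$m$-basis type divisor}
\[
D=\frac{1}{mN_m}\sum_{i=1}^{N_m}(s_i=0)\sim_\Q L.
\]
The basis, or the divisor $D$, is \emph{compatible with $F$} if each subspace $\{s\mid\ord_F(s)\geq j\}$ is spanned by some of the $s_i$. We let $S_m(F)$ be the maximum of $\ord_FD$ over all $m$-basis type divisors $D$.
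\end{definition}

We quote two standard facts. The first follows from the definition of the volume by dominated convergence. The second is the statement that two filtrations of a finite-dimensional vector space have a common compatible basis.

\begin{lemma}\label{basis_lem}
\begin{enumerate}
\item
{\rm(\cite[Lemma 2.2]{FO}, \cite[\S\S 2--3]{BJ})}
Every $m$-basis type divisor $D$ compatible with $F$ satisfies $\ord_FD=S_m(F)$, and $S_m(F)\to S(F)$ as $m\to\infty$.
\item
{\rm(\cite[Lemma 3.1]{AZ})}
Given two prime divisors over $X$, some basis of $H^0(X,mL)$ is compatible with both.
\end{enumerate}
\end{lemma}

\subsection{Inversion of adjunction on surfaces}\label{adj_section}

\begin{lemma}\label{adj_lem}
Let $F$ be a prime divisor over a smooth surface $X$, let $p$ be a closed point of its center, and let $G$ be an effective $\Q$-divisor on $X$.
\begin{enumerate}
\item
Let $\Gamma$ be a reduced curve through $p$ which is smooth at $p$ and has no component in common with $G$. Then
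\[
\ord_FG\leq\left(A_{X,0}(F)-\ord_F\Gamma\right)(G\cdot\Gamma)_p.
\]
\item
We have $\ord_FG\leq A_{X,0}(F)\mult_pG$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p\in\Supp G$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(X,\Gamma+G/(G\cdot\Gamma)_p)$ is log canonical near $p$, which gives (1). For (2), take $\Gamma$ with a general tangent direction at $p$.
\end{proof}

\subsection{The conic bundle structure}\label{conic_section}

For the rest of the article, $(X,C)$ and $\beta$ are as in Theorem \ref{mainthm}, $\Delta:=(1-\beta)C$, and $r$, $w$, $\sigma$, $\tau$ are as in Remark \ref{main_rmk}. Note that $w>2$. When $r=1$, we number the ramification points so that the fiber through $q_1$ is singular.

Let $l$ be a fiber of $\eta$. Definition \ref{type_dfn} gives
\[
C\simeq\pr^1,\qquad (C^2)=4-n,\qquad (C\cdot l)=2,\qquad -(K_X+C)\sim l.
\]
A singular fiber is the sum of two $(-1)$-curves which cross transversally, and each of them has intersection number $1$ with $C$. The divisor $L\sim_\Q\beta C+l$ is ample by Nakai's criterion, since $(L\cdot C)=w-1>0$. The letter $m$ will always denote a positive integer with $m\beta\in\Z$.

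\section{On log canonicity along the fibers}\label{lc_section}

The lower bound for the delta-invariant rests on the next criterion.

\begin{thm}\label{lc_thm}
Let $\varepsilon\in[0,1/12]\cap\Q$, and let $B$ be an effective $\Q$-divisor on $X$ with $C\not\subset\Supp B$. Suppose that
\begin{enumerate}
\item[(a)] $(B\cdot C)_p\leq 1+r\varepsilon$ for every $p\in C$;
\item[(b)] $B$ is $\eta$-nef and $(B\cdot l)\leq 1/6$;
\item[(c)] $\coeff_\Gamma B\leq 2/3$ for every component $\Gamma$ of a fiber of $\eta$.
\end{enumerate}
Then the pair $(X,(1-\varepsilon)C+B)$ is log canonical.
\end{thm}

\begin{proof}
Fix a prime divisor $F$ over $X$ and a closed point $p$ of its center, and let $l$ be the fiber through $p$. Put
\[
v:=\ord_F,\qquad A:=A_{X,0}(F),\qquad c:=v(C),\qquad u:=A-c.
\]
The pairs $(X,C)$ and $(X,l)$ are log smooth, so $u\geq 0$ and $v(l)\leq A$. We have to prove that
\begin{equation}\label{lc_eqn}
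v(B)\leq u+\varepsilon c.
\end{equation}
Let $H$ be obtained from $B$ by deleting the components of $l$. By (b) and (c),
\begin{equation}\label{H_eqn}
B\leq\tfrac23\,l+H,\qquad
\mult_pH\leq(H\cdot l)_p\leq(B\cdot l)\leq\tfrac16.
\end{equation}

\step{1}
If $p\notin C$, then $u=A$, and \eqref{H_eqn} and Lemma \ref{adj_lem} (2) give $v(B)\leq\frac23A+\frac16A<u$. So let $p\in C$. By (a) and Lemma \ref{adj_lem} (1), we have $v(B)\leq(1+r\varepsilon)u$. This implies \eqref{lc_eqn} if $ru\leq c$. We may therefore assume that $c<ru$, and hence that
\[
A<3u.
\]

\step{2}
Suppose that $p\notin\{q_1,q_2\}$. Then $(l\cdot C)_p=1$. Thus $l$ is smooth at $p$, and $v(l)\leq u$ by Lemma \ref{adj_lem} (1). Applying the same lemma to $H$ with $\Gamma=l$, we obtain
\[
v(B)\leq\tfrac23\,v(l)+\tfrac16\left(A-v(l)\right)=\tfrac12\,v(l)+\tfrac16A<u.
\]

\step{3}
Suppose that $p\in\{q_1,q_2\}$. Then $l|_C=2p$, so every component of $l$ passes through $p$. Recall that $l$ is smooth if $r=2$.

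First assume that some component $\Gamma$ of $l$ has $\mu:=\coeff_\Gamma B<r\varepsilon$. Either $(\Gamma^2)=0$, or $(\Gamma^2)=-1$ and $r=1$. In both cases (b) gives
\[
\mult_pB\leq\mu+\left((B-\mu\Gamma)\cdot\Gamma\right)
\leq\left(1-(\Gamma^2)\right)\mu+\tfrac16\leq 2\varepsilon+\tfrac16\leq\tfrac13.
\]
Hence $v(B)\leq A/3<u$ by Lemma \ref{adj_lem} (2).

It remains to treat the case where $B':=B-r\varepsilon l$ is effective. We have
\[
v(l)\leq u+c/r.
\]
Indeed, for $r=1$ this says that $v(l)\leq A$. For $r=2$ it says that $c\leq 2(A-v(l))$, which is Lemma \ref{adj_lem} (1) with $G=C$ and $\Gamma=l$. Moreover, $(B'\cdot C)_p\leq 1-r\varepsilon$ by (a). Lemma \ref{adj_lem} (1) with $G=B'$ and $\Gamma=C$ now yields
\[
v(B)=r\varepsilon\,v(l)+v(B')\leq r\varepsilon\left(u+\frac cr\right)+(1-r\varepsilon)u=u+\varepsilon c.
\qedhere
\]
\end{proof}

\section{Basis type divisors compatible with the boundary}\label{basis_section}

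The next result gives the upper bound for the delta-invariant, together with the estimates needed to apply Theorem \ref{lc_thm}.

\begin{thm}\label{basis_thm}
There are a prime divisor $F_0$ over $X$ and sequences of positive rational numbers $\sigma_m\to\sigma$ and $\tau_m\to\tau$ with the following properties.
\begin{enumerate}
\item
We have $A_{X,\Delta}(F_0)=1+r\beta$ and $S_m(F_0)\geq\tau_m+r\sigma_m$.
\item
Every $m$-basis type divisor compatible with $C$ has the form $\sigma_mC+\Omega$, where $\Omega$ is effective, $C\not\subset\Supp\Omega$, and
\[
(\Omega\cdot C)_p\leq\tau_m,\qquad
\coeff_\Gamma\Omega\leq\frac{\tau_m}{2}+\beta-\sigma_m
\]
for every $p\in C$ and every component $\Gamma$ of a fiber of $\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct $F_0$, and then lift divisors from $C$ to $X$ while keeping track of their orders along $F_0$.

\step{1}
The curve $C'$ is the graph of a map of degree two from the second factor of $\pr^1\times\pr^1$ to the first. Hence there are affine coordinates $x$, $y$ on the two factors such that $C'=(x=y^2)$ and $\theta(q_1)=(0,0)$. Let $v_0=\ord_{F_0}$ be the monomial valuation with $v_0(x)=2$ and $v_0(y)=1$. Its log discrepancy over $\pr^1\times\pr^1$ is $3$, and $v_0(C')=2$.

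Let $E$ be the sum of the $\theta$-exceptional curves. The origin is blown up exactly when $r=1$, so
\begin{equation}\label{E_eqn}
v_0(E)=2-r=\coeff_{q_1}(E|_C).
\end{equation}
It follows that $v_0(C)=r$ and $A_{X,0}(F_0)=r+1$. Thus $A_{X,\Delta}(F_0)=1+r\beta$.

\step{2}
Let $k\geq 1$ and $s\geq kn$ be integers, and let $\fd$ be an effective divisor of degree $(4-n)k+2s$ on $C$. We claim that there is $G\in|kC+sl|$ with
\begin{equation}\label{lift_eqn}
C\not\subset\Supp G,\qquad G|_C=\fd,\qquad v_0(G)=\coeff_{q_1}\fd.
\end{equation}
Write $s=s_1+\dots+s_k$ with integers $s_i\geq n$, and split $\fd$ into effective divisors of degrees $4-n+2s_i$. The conditions \eqref{lift_eqn} are additive, so it suffices to treat $k=1$.

In this case $\fd+E|_C$ has degree $2s+4$. It is the zero divisor of a section of $\sO_{\pr^1}(2s+4)$, which we write as a polynomial $g(y)$ of degree at most $2s+4$. Replace each monomial $y^i$ of $g$ by one monomial $x^ay^b$ with
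\[
2a+b=i,\qquad 0\leq a\leq s+1,\qquad 0\leq b\leq 2.
\]
This produces a section $f(x,y)$ of $\sO(s+1,2)$ with $f(y^2,y)=g(y)$ and $v_0(f)=\ord_{y=0}g$. The curve $(f=0)$ cuts out $\fd+E|_C$ on $C'\simeq C$, so it passes through all the centers of $\theta$. Therefore $G:=\theta^*(f=0)-E$ is an effective member of $|C+sl|$, and it satisfies \eqref{lift_eqn} by \eqref{E_eqn}.

\step{3}
We have $mL\sim m\beta C+ml$. The sections which vanish to order at least $m\beta-k$ along $C$ form the space $H^0(X,kC+ml)$, which is zero for $k<0$. So the graded pieces of the filtration by $\ord_C$ are the images $W_k$ of the restriction maps
\[
H^0(X,kC+ml)\to H^0(C,\sO_{\pr^1}(e_k)),\qquad e_k:=(4-n)k+2m,
\]
for $0\leq k\leq m\beta$. Put $d_k:=\dim W_k$. Since $kn\leq m$, Step 2 shows that these maps are surjective for $k\geq 1$, so that $d_k=e_k+1$. For $k=0$ all sections come from the base of $\eta$, and $d_0=m+1$.

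A basis compatible with $C$ is the same as a collection of lifts of bases of all the $W_k$. Its members have divisors $(m\beta-k)C+G$, where $G$ runs through a set $\sG_k\subset|kC+ml|$ of $d_k$ divisors not containing $C$. Define
\[
\sigma_m:=\frac{1}{mN_m}\sum_{k=0}^{m\beta}(m\beta-k)d_k,\qquad
\tau_m:=\frac{1}{mN_m}\sum_{k=0}^{m\beta}\frac{d_ke_k}{2}.
\]
The associated basis type divisor is then $\sigma_mC+\Omega$, where
\[
\Omega=\frac{1}{mN_m}\sum_{k=0}^{m\beta}\sum_{G\in\sG_k}G.
\]
Since $N_m=\sum_kd_k$, passing from Riemann sums to integrals with $e(t):=(4-n)t+2$ gives
\[
\sigma_m\to\frac{\int_0^\beta(\beta-t)e(t)\,dt}{\int_0^\beta e(t)\,dt}=\sigma,\qquad
\tau_m\to\frac{\int_0^\beta e(t)^2\,dt}{2\int_0^\beta e(t)\,dt}=\tau.
\]

To prove (1), we make a particular choice. For $k\geq 1$, let $\sG_k$ consist of lifts as in \eqref{lift_eqn} of the divisors $jq_1+(e_k-j)q_2$ with $0\leq j\leq e_k$. Let $\sG_0$ consist of the members of $|ml|$ defined by $1,x,\dots,x^m$. For every $k\geq 0$, the average of $v_0$ over $\sG_k$ is $e_k/2$. Hence
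\[
S_m(F_0)\geq v_0(\sigma_mC+\Omega)=r\sigma_m+\tau_m.
\]

\step{4}
To prove (2), consider any basis compatible with $C$. For a fiber $l$ and an effective divisor $G$, let $\mu_l(G)$ be the largest integer $j$ with $G\geq jl$. We claim that, for all $k$, all $p\in C$ and all fibers $l$,
\begin{equation}\label{count_eqn}
\sum_{G\in\sG_k}(G\cdot C)_p\leq\frac{d_ke_k}{2},\qquad
\sum_{G\in\sG_k}\mu_l(G)\leq\frac{d_ke_k}{4}.
\end{equation}

Let $k\geq 1$. By linear independence, at most $(d_k-j)_+:=\max\{d_k-j,0\}$ of the divisors $G|_C$ contain a given effective divisor of degree $j$. Apply this to $jp$ and to $jl|_C$, which have degrees $j$ and $2j$. The two sums in \eqref{count_eqn} are then bounded, respectively, by
\[
\sum_{j\geq 1}(d_k-j)_+=\frac{d_ke_k}{2}
\qquad\text{and}\qquad
\sum_{j\geq 1}(d_k-2j)_+\leq\frac{d_ke_k}{4}.
\]
Let $k=0$. At most $(m+1-j)_+$ members of $\sG_0$ contain $jl$, which gives the second inequality. The first follows from it, because each $G\in\sG_0$ is a sum of fibers, and so $(G\cdot C)_p\leq 2\mu_l(G)$ for the fiber $l$ through $p$.

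Next, for every component $\Gamma$ of $l$ and every $G\in\sG_k$, we have
\begin{equation}\label{comp_eqn}
\coeff_\Gamma G\leq\mu_l(G)+k.
\end{equation}
This is clear if $l=\Gamma$. If $l=\Gamma+\Gamma'$, then $\mu_l(G)$ is the smaller of $\coeff_\Gamma G$ and $\coeff_{\Gamma'}G$, and
\[
k=(G\cdot\Gamma')\geq\coeff_\Gamma G-\coeff_{\Gamma'}G.
\]
Since $\sum_kkd_k=mN_m(\beta-\sigma_m)$, summing \eqref{count_eqn} and \eqref{comp_eqn} proves (2).
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We prove \eqref{goal_eqn}. The inequality $\leq$ follows from Theorem \ref{basis_thm} (1) and Lemma \ref{basis_lem} (1).

For the opposite inequality, we first check that
\begin{equation}\label{num_eqn}
0<\frac{\beta\tau-\sigma}{\tau}=\frac{w(w-1)}{w^2+3}\,\beta<\frac1{12},\qquad
0<\frac{\beta-\sigma}{\tau}=\frac{2w}{w^2+3}\,\beta<\frac1{14}.
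\end{equation}
The equalities come from \eqref{st_eqn}, and both coefficients of $\beta$ lie in $(0,1)$. This suffices for $n\geq 2$, where $\beta<1/14$. For $n=1$, we have $\beta<1/7$ and $3<w<7/2$. Then the first coefficient is less than $7/12$ because $w(5w-12)<21$, and the second is less than $1/2$ because $(w-1)(w-3)>0$.

Now put
\[
\lambda_m:=\frac{1+r\beta}{\tau_m+r\sigma_m},\qquad
\varepsilon_m:=\beta-\lambda_m\sigma_m=\frac{\beta\tau_m-\sigma_m}{\tau_m+r\sigma_m}.
\]
By \eqref{num_eqn}, all sufficiently large $m$ satisfy $0<\varepsilon_m<1/12$ and $0<\beta-\sigma_m<\tau_m/14$. For such $m$, we get
\begin{equation}\label{lambda_eqn}
\lambda_m\tau_m=1+r\varepsilon_m<\frac76,\qquad
0<\lambda_m(\beta-\sigma_m)<\frac1{12}.
\end{equation}

Let $F$ be any prime divisor over $X$. By Lemma \ref{basis_lem} (2), there is an $m$-basis type divisor $D$ compatible with both $C$ and $F$. Write $D=\sigma_mC+\Omega$ as in Theorem \ref{basis_thm} (2), and put $B:=\lambda_m\Omega$. Then
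\[
\Delta+\lambda_mD=(1-\varepsilon_m)C+B.
\]
The divisor $B\sim_\Q\lambda_m(\beta-\sigma_m)C+\lambda_ml$ is $\eta$-nef. Theorem \ref{basis_thm} (2) and \eqref{lambda_eqn} give
\[
(B\cdot C)_p\leq 1+r\varepsilon_m,\qquad
(B\cdot l)<\frac16,\qquad
\coeff_\Gamma B<\frac7{12}+\frac1{12}=\frac23
\]
for every $p\in C$ and every component $\Gamma$ of a fiber. So $(X,\Delta+\lambda_mD)$ is log canonical by Theorem \ref{lc_thm}. In particular,
\[
A_{X,\Delta}(F)\geq\lambda_m\ord_FD=\lambda_mS_m(F).
\]
Letting $m\to\infty$, we conclude that
\[
\frac{A_{X,\Delta}(F)}{S(F)}\geq\frac{1+r\beta}{\tau+r\sigma}.
\qedhere
\]
\end{proof}

\begin{remark}
Apart from \eqref{num_eqn}, the bound on $\beta$ was used only through $n\beta\leq 1$. Given this, \eqref{num_eqn} holds whenever $\beta\leq 1/14$. So the formulas of Theorem \ref{mainthm} are also valid for all rational $\beta$ with $0<\beta\leq\min\{1/14,1/n\}$, which is a larger range when $n\geq 3$.
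\end{remark}

\begin{remark}
How large $m$ must be in the proof does not depend on $F$. Together with Theorem \ref{basis_thm} (1), this shows that the invariant $\delta_m(X,\Delta)=\inf_FA_{X,\Delta}(F)/S_m(F)$ of \cite{FO, BJ} equals $\lambda_m$ for all large $m$ with $m\beta\in\Z$. Thus $F_0$ computes these invariants as well as $\delta(X,\Delta)$. Fujita also shows that the minimizing divisor centered at each $q_i$ is unique \cite[Theorems 4.1 and 5.1]{Fuj22}. That statement is not part of Theorem \ref{mainthm}, and we have not reproved it.
\end{remark}

\begin{thebibliography}{FLSZZ}

\bibitem[AZ]{AZ}
H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15; arXiv:2003.13788.

\bibitem[BJ]{BJ}
H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062; arXiv:1706.04548.

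\bibitem[Che]{Che}
I.~Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. \textbf{18} (2008), 1118--1144.

\bibitem[CR15]{CR15}
I.~Cheltsov and Y.~Rubinstein, \emph{Asymptotically log Fano varieties}, Adv. Math. \textbf{285} (2015), 1241--1300; arXiv:1308.2503.

\bibitem[CR18]{CR18}
I.~Cheltsov and Y.~Rubinstein, \emph{On flops and canonical metrics}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 283--311.

\bibitem[CRZ]{CRZ}
I.~Cheltsov, Y.~Rubinstein and K.~Zhang, \emph{Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No.~34; arXiv:1807.07135.

\bibitem[FLSZZ]{FLSZZ}
K.~Fujita, Y.~Liu, H.~S\"u\ss, K.~Zhang and Z.~Zhuang, \emph{On the Cheltsov--Rubinstein conjecture}, arXiv:1907.02727.

\bibitem[FO]{FO}
K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. (2) \textbf{70} (2018), 511--521.

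\bibitem[Fuj16]{Fuj16}
K.~Fujita, \emph{On log K-stability for asymptotically log Fano varieties}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{25} (2016), 1013--1024.

\bibitem[Fuj22]{Fuj22}
K.~Fujita, \emph{On uniform K-stability for some asymptotically log del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. \textbf{58} (2022), 227--279; arXiv:1907.04998.

\bibitem[Jin]{Jin}
C.~Jin, \emph{The Cheltsov--Rubinstein problem for strongly asymptotically log del Pezzo surfaces}, arXiv:2306.07278.

\bibitem[JMR]{JMR}
T.~Jeffres, R.~Mazzeo and Y.~Rubinstein, \emph{K\"ahler--Einstein metrics with edge singularities}, Ann. of Math. (2) \textbf{183} (2016), 95--176.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
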